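\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{result}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbt{{\mathbb T}}
\def\cale{{\mathcal E}}
\def\calk{{\mathcal K}}
\def\call{{\mathcal L}}
\def\cals{{\mathcal S}}
\def\calw{{\mathcal W}}
\def\calx{{\mathcal X}}
\def\gt{{\mathfrak t}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Extremal metrics on Bott manifolds]
{Extremal K\"ahler metrics on Bott manifolds\\ by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
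We give an elementary proof of the theorem of Boyer, Calderbank and
T{\o}nnesen-Friedman that every Bott manifold carries an extremal K\"ahler
metric. The symplectic potential is obtained from a single contraction on a
space of power series. No elliptic theory, generalized Calabi construction or
extremal metric on a lower stage is needed. The argument applies to a
polyhedral cone of K\"ahler classes, defined by the matrix of the tower and one
constant depending only on the dimension. We include short proofs of the other
two parts of their theorem, which describe the ample cone and obstruct constant
scalar curvature.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The aim of this note is to construct extremal K\"ahler metrics on \emph{Bott
manifolds} using little more than the divergence theorem and the contraction
mapping principle.

A Bott tower of height $n$ is built from a point by passing $n$ times from a
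manifold to the projectivization of a sum of two line bundles over it.
Grossberg and Karshon~\cite{GK94} classified these towers by lower triangular
unipotent integer matrices $A=(A^j_i)$, where $i$ labels the row. The total
space $M_n(A)$ is a toric manifold. For $n=2$ it is a Hirzebruch surface, and
Calabi~\cite{Cal82} found an extremal metric in each of its K\"ahler classes.
In general, write $\calk(M)$ for the K\"ahler cone and $\cale(M)$ for the set
of classes with an extremal representative. The main theorem of Boyer,
Calderbank and T{\o}nnesen-Friedman reads as follows; the toric notation is
recalled in Section~\ref{complex}.

\begin{result}[\cite{BCT18}]\label{main}
Every Bott tower $M=M_n(A)$ has the following properties.
\begin{enumerate}
\item The ample invariant $\bbr$-divisors $D$ are exactly those for which
\[
\psi_D(u_j)+\psi_D(v_j)>\psi_D\Bigl(-\sum_{i>j}A^j_iv_i\Bigr),
\qquad j=1,\ldots,n.
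\]
When $A^j_i\leq0$ for all $i>j$, the ample and K\"ahler cones are the positive
orthant in the basis of semi-ample divisors $D_{u_1},\ldots,D_{u_n}$.
\item The set $\cale(M)$ is a nonempty open subcone of $\calk(M)$.
\item Suppose that in some row of $A$ the entries below the diagonal are all
$\geq0$ or all $\leq0$, and that one of them is nonzero. Then no K\"ahler
metric on $M$ has constant scalar curvature.
\end{enumerate}
\end{result}

Parts (1) and (3) follow quickly from classical results, and $\cale(M)$ is open
on any compact K\"ahler manifold by LeBrun and Simanca~\cite{LS93}. The
substance of the theorem is that $\cale(M)$ is nonempty. In~\cite{BCT18} this
is proved by induction, viewing $M$ as a bundle over $\bbc\bbp^1$ and applying
a theorem of Apostolov, Calderbank, Gauduchon and
T{\o}nnesen-Friedman~\cite[Theorem~3]{ACGT11}. That theorem allows any extremal
toric fiber. It depends on the generalized Calabi construction and on a
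perturbation theorem for compatible extremal metrics, which is the technical
core of~\cite{ACGT11}. We replace all of this by a direct proof of the
following statement, which is moreover uniform in $A$.

\begin{result}\label{uniform}
For each $n$ there is a constant $\kappa_n>0$ with the following property. Let
$M_n(A)$ be a Bott tower, put $B=(A+I)^{-1}(A-I)$, and suppose that
\begin{equation}\label{range}
r_1\geq\cdots\geq r_n>0,\qquad
|B^j_i|\sqrt{r_i/r_j}\leq\kappa_n\quad\text{for all }i>j.
\end{equation}
Then $D=\sum_jr_j(D_{u_j}+D_{v_j})$ is ample, and $2\pi c_1(D)$ contains an
extremal K\"ahler metric.
\end{result}

The idea is to solve Abreu's equation on a polydisc much \emph{larger} than the
moment polytope. Scale this polydisc to radius $1$, so that the polytope is
close to a small cube $[-\eps,\eps]^n$. The inverse Hessian of a standard
potential is then close to $\diag(\eps^2-z_j^2)$, hence to $-\diag(z_j^2)$. At
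the latter matrix the linearized equation is diagonal on monomials, and is
solved by division. Regularity and boundary conditions come for free, because
the correction to the potential is analytic across the boundary of the
polytope. The one difficulty is that the $r_j$ have very different sizes, which
makes some terms of the equation large. These terms are divergences along the
fibers of the tower, and averaging removes them.

Several ingredients come from earlier work. Classes with small fibers are used
in~\cite{ACGT11,BCT18}, as in other adiabatic
constructions~\cite{Bro13,DS17}. Our reference metric is the Levi--K\"ahler
quotient of $(S^3)^n$ studied by Apostolov, Calderbank, Gauduchon and
Legendre~\cite{ACGL17}. The integration by parts in Lemma~\ref{stokes} is a
fiberwise form of Donaldson's~\cite{Don02}, and the norm on power series is
that of the classical method of majorants. Extremal metrics on toric fibrations
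can also be found through stability of polytopes~\cite{Jub21,DJ22,Jub26}. That
route reaches classes whose fibers are not small, but it rests on the deep
existence theory of Chen--Cheng and He.

Section~\ref{complex} proves parts (1) and (3) of Theorem~\ref{main}. For (1)
we check convexity by hand, where~\cite{BCT18} appeals to Batyrev's criterion;
for (3) the argument is that of~\cite{BCT18}. Section~\ref{symp} rewrites the
extremal equation in terms of power series. Section~\ref{series} solves it,
proving Theorem~\ref{uniform} and Theorem~\ref{main}~(2).

\section{The complex geometry of Bott towers}\label{complex}

\subsection{The fan}

Let $v_1,\ldots,v_n$ be the standard basis of the integer lattice in
$\gt=\bbr^n$, and put
\[
u_j=-Av_j=-v_j-\sum_{i>j}A^j_iv_i.
\]
Then $M=M_n(A)$ is the smooth complete toric variety whose maximal cones are
generated by one vector from each pair $\{u_j,v_j\}$; see~\cite{GK94,Civ05}. We
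call these $2n$ vectors the \emph{normals}. Each normal $e$ determines an
invariant divisor $D_e$, and the $D_{u_j}$ give a basis of $H^2(M,\bbr)$, in
which the ample cone coincides with $\calk(M)$. An invariant $\bbr$-divisor can
be written uniquely as $D=\sum_e\psi_D(e)D_e$, where the \emph{support
function} $\psi_D\colon\gt\to\bbr$ is linear on each cone.

\subsection{The ample cone}

For a maximal cone $\sigma$, let $\xi_\sigma\in\gt^*$ agree with $\psi_D$ on
$\sigma$. By the basic toric criterion~\cite[\S6.1]{CLS11}, $D$ is ample if and
only if
\begin{equation}\label{convex}
\psi_D(e)>\xi_\sigma(e)\quad
\text{for all maximal cones $\sigma$ and all normals $e\notin\sigma$.}
\end{equation}

\begin{proof}[Proof of Theorem~\textup{\ref{main} (1)}]
The stated inequalities say that the numbers
$d_j=\psi_D(u_j)+\psi_D(v_j)-\psi_D(u_j+v_j)$ are positive. Given $\sigma$, put
$g=\psi_D-\xi_\sigma$ and let $e_j$ be the member of $\{u_j,v_j\}$ outside
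$\sigma$. Then
\[
g(e_j)=d_j+g(u_j+v_j).
\]
If $D$ is ample, take $\sigma$ containing $u_j+v_j$ to get $d_j=g(e_j)>0$.
Conversely, the generators of any maximal cone form a triangular basis, so
$u_j+v_j$ lies in a cone whose generators have indices $i>j$. Thus
$g(u_j+v_j)$ is a nonnegative combination of the $g(e_i)$ with $i>j$. If all
$d_j>0$, descending induction gives $g(e_j)>0$, which is~\eqref{convex}.

Now let $A^j_i\leq0$ for all $i>j$, and $D=\sum s_jD_{u_j}$. Each $u_j+v_j$
lies in the cone of $v_1,\ldots,v_n$, where $\psi_D=0$, so $d_j=s_j$. In
particular the $D_{u_j}$ are nef, and hence base point
free~\cite[\S6.3]{CLS11}.
\end{proof}

\subsection{The obstruction to constant scalar curvature}

Call an integral form $\chi\in\gt^*$ a \emph{root} if it equals $1$ on one
normal and is $\leq0$ on the others. By Demazure~\cite{Dem70}, $\Aut_0(M)$ is a
linear algebraic group in which the torus $\bbt^c$ of $M$ is maximal, and the
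roots are, up to an overall sign, the nonzero weights of $\bbt^c$ on its Lie
algebra. By the Matsushima--Lichnerowicz theorem~\cite{Lic58}, this Lie algebra
is reductive if $M$ has a K\"ahler metric of constant scalar curvature. In that
case the negative of a root is a root.

\begin{proof}[Proof of Theorem~\textup{\ref{main} (3)}]
Let $i$ be the given row and define $\chi$ by $\chi(v_j)=\delta_{ij}$. Then
$\chi(u_i)=-1$, $\chi(u_j)=-A^j_i$ for $j<i$, and $\chi(u_j)=0$ for $j>i$. So
$\pm\chi$ is a root precisely when $\pm A^j_i\geq0$ for all $j<i$. By
hypothesis this holds for exactly one choice of sign.
\end{proof}

\section{The symplectic setting}\label{symp}

\subsection{Symplectic potentials}

An ample invariant $\bbr$-divisor $D$ has a Delzant polytope $P\subset\gt^*$,
on which the functions $L_e(\xi)=\psi_D(e)+\xi(e)$ are nonnegative. We use the
standard description of toric metrics; see~\cite{Gui94}
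and~\cite[Theorem~2.8, \S3.1 and the Appendix]{Abr03}.

\begin{theorem}[Guillemin, Abreu]\label{abreu}
Let $U-\frac12\sum_eL_e\log L_e$ be smooth on $P$. Suppose that $\Hess U$ is
positive definite in the interior, and that $\det(\Hess U)\prod_eL_e$ extends
to a smooth positive function on $P$. Then $U$ defines a K\"ahler metric on $M$
in the class $2\pi c_1(D)$. This metric is extremal if and only if
$\sum_{i,j}\partial_i\partial_jH_{ij}$ is an affine function, where
$H=(\Hess U)^{-1}$.
\end{theorem}

These conditions may be checked in any linear coordinates. Take $D$ as in
Theorem~\ref{uniform} and use the coordinates $x_j=\frac12\xi(u_j-v_j)$. The
matrix $B$ is strictly lower triangular, and its definition says that
$u_j+v_j=\sum_iB^j_i(u_i-v_i)$. Hence
\[
L_{u_j}=\ell_j+x_j,\qquad L_{v_j}=\ell_j-x_j,\qquad\text{where}\quad
\ell_j=r_j+\sum_{i>j}B^j_ix_i.
\]

\subsection{The rescaled polytope}

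We assume~\eqref{range} with $\kappa_n=\eps^7$. \emph{Throughout, $\eps>0$ is
sufficiently small in terms of $n$ alone, and the constants in $O(\cdot)$
depend only on $n$.} Put
\[
z_j=\frac{\eps x_j}{r_j},\qquad \lambda_j=\frac{\ell_j}{r_j},\qquad
w_j=r_j^{-1/2},\qquad \nabla_j=w_j\frac{\partial}{\partial z_j}.
\]
Thus $w_1\leq\cdots\leq w_n$, and the $\nabla_j$ are the partial derivatives
in a linear coordinate system. We write
$\nabla^2\phi=(\nabla_i\nabla_j\phi)$ and
$\Div^2K=\sum_{i,j}\nabla_i\nabla_jK_{ij}$.

Let $\calw$ be the Banach algebra of real power series $f=\sum f_kz^k$ with
$\|f\|=\sum|f_k|<\infty$. Such a series is analytic on the open unit polydisc
and bounded there by $\|f\|$. The norm of a matrix over $\calw$ is the sum of
the norms of its entries; this is submultiplicative. Let $\cals$ be the space
of symmetric $n\times n$ matrices over $\calw$.

By~\eqref{range}, $\lambda_j=1+O(\eps^6)$ in $\calw$. Since $\lambda_j$
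involves only $z_{j+1},\ldots,z_n$, descending induction on $j$ shows that the
inequalities $|z_j|\leq\eps|\lambda_j|$ force $|\lambda_j-1|\leq\eps$ for all
$j$. This applies at each point $-\xi_\sigma$, where $z_j=\pm\eps\lambda_j$.
The differences $\psi_D(e)-\xi_\sigma(e)$ in~\eqref{convex} are the values of
the $2\ell_j$ at that point, so $D$ is ample. Its polytope
\[
P=\{z:|z_j|\leq\eps\lambda_j\text{ for all }j\}
\]
lies between the centered cubes of half-widths $\eps(1-\eps)$ and
$\eps(1+\eps)$.

\subsection{The reference metric and its perturbations}

Set
\[
U_0=\frac12\sum_eL_e\log L_e-\sum_j\ell_j\log\ell_j
=\sum_j\ell_j\,\rho(x_j/\ell_j),
\]
where $\rho(t)=\frac12\sum_\pm(1\pm t)\log(1\pm t)$. As
$\rho''=1/(1-t^2)$, we have
\[
\Hess U_0=\sum_j\frac{\ell_j}{\ell_j^2-x_j^2}
\Bigl(dx_j-x_j\frac{d\ell_j}{\ell_j}\Bigr)^2
=\sum_j\frac{r_j}{h_j}\Bigl(dz_j-z_j\frac{d\lambda_j}{\lambda_j}\Bigr)^2,
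\]
with $h_j=(\eps^2\lambda_j^2-z_j^2)/\lambda_j$. The inverse of $\nabla^2U_0$
is therefore
\[
H_0=C^{-1}\diag(h_j)\,(C^{-1})^{\top},\qquad
C_{ji}=\sqrt{r_j}\,\lambda_j\nabla_i\frac{z_j}{\lambda_j}
=\delta_{ij}-\frac{B^j_i}{\eps}\sqrt{\frac{r_i}{r_j}}\,\frac{z_j}{\lambda_j}.
\]
Here $C=I+O(\eps^6)$, so $H_0\in\cals$ and
\begin{equation}\label{close}
H_0=H_*+O(\eps^6),\qquad\text{where}\quad H_*=\diag(\eps^2-z_j^2).
\end{equation}
We record two more properties of $H_0$, valid throughout the unit cube.
\begin{itemize}
\item[(a)] The entries $(H_0)_{ij}$ with $i,j>p$ depend only on
$z_{p+1},\ldots,z_n$. Indeed, $C$ is upper triangular and unipotent, and its
$j$th row depends only on $z_j,\ldots,z_n$.
\item[(b)] The columns of $H_0$, read as vector fields in the frame
$(\nabla_i)$, are tangent to the hyperplanes $z_j/\lambda_j=\pm\eps$. Indeed,
the $j$th row of $CH_0$ is divisible by $h_j$.
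\end{itemize}

Let $\calx$ be the space of series $\phi=\sum_{|k|\geq2}\phi_kz^k$ with finite
norm
\[
\|\phi\|_\calx=\|\nabla^2\phi\|=\sum_k\mu_k|\phi_k|,\qquad
\mu_k=\sum_{i,j}w_iw_jk_i(k_j-\delta_{ij}).
\]
This is a Banach space, contained in $\calw$ because $\mu_k\geq2w_1^2$. If
$\|\phi\|_\calx\leq\eps^3$, then $\|H_0\nabla^2\phi\|<1$, and the geometric
series gives
\begin{equation}\label{Hphi}
H(\phi):=(I+H_0\nabla^2\phi)^{-1}H_0=H_0-H_0EH_0
\end{equation}
for some $E\in\cals$ with $E=O(\eps^3)$.

\begin{lemma}\label{metric}
If $\|\phi\|_\calx\leq\eps^3$ and $\Div^2H(\phi)$ is affine, then $U_0+\phi$
defines an extremal K\"ahler metric in $2\pi c_1(D)$.
\end{lemma}
\begin{proof}
The functions $\phi$ and $\ell_j\log\ell_j$ are analytic near $P$. For
$0\leq t\leq1$ the matrix $I+tH_0\nabla^2\phi$ is invertible at every point of
$P$. By continuity in $t$ its determinant is positive on $P$, and
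$\nabla^2(U_0+t\phi)=H_0^{-1}(I+tH_0\nabla^2\phi)$ is positive definite in the
interior. Also $\det H_0=\prod_jh_j$ is a smooth positive multiple of
$\prod_eL_e$. So Theorem~\ref{abreu} applies, with inverse Hessian $H(\phi)$.
\end{proof}

\section{The power series construction}\label{series}

\subsection{The model operator}

Replacing $H_0$ by $-\diag(z_j^2)$ in the linearization of $-\Div^2H(\phi)$
gives
\[
\call\phi=\sum_{i,j}\nabla_i\nabla_j\bigl(z_i^2z_j^2\,\nabla_i\nabla_j\phi\bigr).
\]
For a monomial $z^k$ of degree at least $2$ we have
\begin{align*}
z_iz_j\nabla_i\nabla_jz^k&=a_{ij}z^k,&a_{ij}&=w_iw_jk_i(k_j-\delta_{ij}),\\
\nabla_i\nabla_j(z_iz_jz^k)&=c_{ij}z^k,&
c_{ij}&=w_iw_j(k_i+1)(k_j+1+\delta_{ij}).
\end{align*}
Since $c_{ij}\geq a_{ij}\geq0$ and $\sum a_{ij}=\mu_k$, it follows that
\begin{equation}\label{eigen}
\call z^k=\nu_kz^k,\qquad \nu_k=\sum_{i,j}a_{ij}c_{ij}\geq\mu_k^2/n^2>0.
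\end{equation}
Thus $\call^{-1}$ is defined termwise on series without affine part. However,
$\call^{-1}\Div^2$ is not bounded uniformly in $r$: for $n\geq2$, the entry
$K_{nn}=z_1^2z_n^2$ produces an element of $\calx$ of norm $r_1/(6r_n)$. The
next definition excludes such terms.

\begin{definition}
The \emph{level} of a monomial $z_{i_1}\cdots z_{i_d}$, with $d\geq2$ and
$i_1\leq\cdots\leq i_d$, is $i_{d-1}$. So the level exceeds $p$ exactly when
the degree in $z_{p+1},\ldots,z_n$ is at least $2$. For $1\leq p\leq n$, let
$\pi_pf$ be the sum of the terms of level $p$ in $f$, and let
\[
\cals_p=\{K\in\cals: K_{ij}=0\text{ for }i,j>p,\ \
K_{ij}\in z_j^2\calw\text{ for }i\leq p<j\}.
\]
\end{definition}

\begin{lemma}\label{bound}
The operator $G_p=\call^{-1}\pi_p\Div^2$ maps $\cals_p$ to $\calx$ with norm at
most $9n^2$.
\end{lemma}
\begin{proof}
The monomials of $K_{ij}$ that contribute to $G_pK$ have the form $z_iz_jz^k$
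with $z^k$ of level $p$. Each contributes $c_{ij}\nu_k^{-1}z^k$, whose norm in
$\calx$ is at most $n^2c_{ij}/\mu_k$ by~\eqref{eigen}. So it suffices to show
that $c_{ij}\leq9\mu_k$.

We may take $i\leq j$. Let $m\geq p$ be the largest index occurring in $z^k$.
The definition of $\cals_p$ gives $i\leq p$ and $j\leq m$. Put
$s=\sum_ak_aw_a$. Since the $w_a$ are nondecreasing,
\[
\mu_k=\sum_ak_aw_a(s-w_a)\geq s(s-w_m),\qquad (k_j+2)w_j\leq3s.
\]
Finally, $s-w_m$ is at least $(k_i-1)w_i$, and also at least $w_p\geq w_i$.
Hence $(k_i+1)w_i\leq3(s-w_m)$, and $c_{ij}\leq9s(s-w_m)\leq9\mu_k$.
\end{proof}

\subsection{Averaging over the fibers}

Fix $p$, and write $z'=(z_1,\ldots,z_p)$ and $z''=(z_{p+1},\ldots,z_n)$. Let
$\av f$ denote the average of $f$ in the variables $z''$ over
\[
P_p=\{z'':|z_j|\leq\eps\lambda_j\text{ for }j>p\}.
\]
This is the polytope of the fiber of the tower over its $p$th stage (a point if
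$p=n$), and it does not depend on $z'$. For $f$ analytic on the unit polydisc,
put
\[
T_pf=\av f+\sum_{m>p}z_m\av{\eta_mf},\qquad
\eta_m=3\eps^{-2}(z_m-\av{z_m}).
\]
Let $J^df$ be the sum of the terms of $f$ of degree at most $d$ in $z''$. We
claim that, for $f\in\calw$ and $m>p$,
\begin{equation}\label{jets}
\begin{aligned}
T_pf&=J^1f+O(\eps)\|f\|,\\
\tfrac32\eps^{-2}\av{(\eps^2-z_m^2)f}&=J^0f+O(\eps)\|f\|.
\end{aligned}
\end{equation}
All these operators commute with multiplication by monomials in $z'$, so it is
enough to take for $f$ a monomial in $z''$. Like $P$, the polytope $P_p$ lies
between the cubes of half-widths $\eps(1\pm\eps)$. Hence
$\av{z_j}=O(\eps^2)$ and $\av{z_jz_m}=\frac13\eps^2\delta_{jm}+O(\eps^3)$ for
$j,m>p$. Together with $T_p1=1$, this settles degree $\leq1$ in the first
formula and degree $0$ in the second. In higher degree $d$, use the bounds
$|f|\leq(2\eps)^d$, $\eta_m=O(\eps^{-1})$ and $\eps^2-z_m^2=O(\eps^2)$ on
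$P_p$.

\begin{definition}
Let $R_p\colon\cals\to\cals_p$ be given, for $i\leq j$, by
\[
(R_pK)_{ij}=\begin{cases}
T_pK_{ij}&j\leq p,\\
-\frac32\eps^{-2}z_j^2\av{K_{ij}}&i\leq p<j,\\
0&p<i,
\end{cases}
\]
and put $\Lambda=\sum_{p=1}^nG_pR_p\colon\cals\to\calx$.
\end{definition}

The next two lemmas show that $\Lambda$ detects extremal metrics, and that it
nearly inverts the linearized equation.

\begin{lemma}\label{stokes}
If $\|\phi\|_\calx\leq\eps^3$ and $\Lambda H(\phi)=0$, then $\Div^2H(\phi)$ is
affine.
\end{lemma}
\begin{proof}
Write $H=H(\phi)$ and $f=\Div^2H$. We first show that
\begin{equation}\label{commute}
T_pf-\Div^2(R_pH)\quad\text{is affine for each }p.
\end{equation}
Fix $z'$, and call a vector field $V=\sum_{j>p}V_j\nabla_j$ on $P_p$
\emph{tangent} if it is tangent to every facet. For such a field the divergence
theorem gives $\av{\Div V}=0$ and $\av{\eta_j\Div V}=-3\eps^{-2}w_j\av{V_j}$,
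that is,
\begin{equation}\label{div}
T_p\Div V=\sum_{j>p}\nabla_j\bigl(-\tfrac32\eps^{-2}z_j^2\av{V_j}\bigr).
\end{equation}
Now compare the two terms of~\eqref{commute} block by block.

The terms with $i,j\leq p$ agree, since $T_p$ commutes with
$\nabla_1,\ldots,\nabla_p$. The mixed terms agree by~\eqref{div}, since
$(H_{ij})_{j>p}$ is tangent for each $i$, by (b) and~\eqref{Hphi}. In the block
$i,j>p$, write $H=H_0-H_0EH_0$. By (a), the contribution of $H_0$ to $T_pf$ is
independent of $z'$, hence affine. The block of $H_0EH_0$ is a sum of matrices
$(V_iW_j)$ with $V,W$ tangent. For each of these, the field with components
$Y_i=\Div(V_iW)$ equals $(\Div W)V+\partial_WV$. It is tangent because the
facets are flat, and $\av{Y_i}=0$ because $V_iW$ is tangent. So $T_p\Div Y=0$
by~\eqref{div}. This proves~\eqref{commute}.

The operators $G_p$ produce monomials of different levels. Thus $\Lambda H=0$
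and~\eqref{commute} give $\pi_pT_pf=0$ for every $p$. Suppose that $f$ has
degree $\leq1$ in $z_{p+1},\ldots,z_n$, as is trivially the case for $p=n$.
Since $T_pf$ has no terms of level $\geq p$, it is a combination of
$1,z_p,\ldots,z_n$ with coefficients depending on $z_1,\ldots,z_{p-1}$. Now
$T_p$ is linear over functions of $z'$, fixes $1$, and is invertible on the
span of $1,z_{p+1},\ldots,z_n$ by~\eqref{jets}. So $f$ is also such a
combination. Descending to $p=1$, we find that $f$ is affine.
\end{proof}

\begin{lemma}\label{inverse}
We have $\|\Lambda\|=O(\eps^{-2})$, $\Lambda H_*=0$, and
\[
\bigl\|\Lambda\bigl(H_*(\nabla^2\phi)H_*\bigr)-\phi\bigr\|_\calx
=O(\eps)\|\phi\|_\calx\qquad\text{for all }\phi\in\calx.
\]
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{bound} and $\|R_p\|=O(\eps^{-2})$. The
second holds because
$R_pH_*=\diag(\eps^2-z_1^2,\ldots,\eps^2-z_p^2,0,\ldots,0)$, whose double
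divergence is constant.

For the third, put $K_{ij}=z_i^2z_j^2\nabla_i\nabla_j\phi$, so that
$\Div^2K=\call\phi$. Let $K'\in\cals_p$ have entries $J^1K_{ij}$ for
$i,j\leq p$, and $J^2K_{ij}=z_i^2z_j^2J^0\nabla_i\nabla_j\phi$ for
$i\leq p<j$. By~\eqref{jets},
\[
R_p\bigl(H_*(\nabla^2\phi)H_*\bigr)=K'+O(\eps)\|\phi\|_\calx.
\]
The terms of $(K-K')_{ij}$ have degree at least $2$, $3$ or $4$ in $z''$,
according as none, one or both of $i,j$ exceed $p$. So all terms of
$\Div^2(K-K')$ have level greater than $p$, and
$G_pK'=\call^{-1}\pi_p\call\phi=\pi_p\phi$. Apply Lemma~\ref{bound} to the
error term, which lies in $\cals_p$, and sum over $p$.
\end{proof}

\subsection{The existence theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{uniform}}]
On the closed ball $\|\phi\|_\calx\leq\eps^3$ consider the map
\[
F(\phi)=\phi+\Lambda H(\phi).
\]
On this ball $H(\phi)=H_*+O(\eps^3)$, by~\eqref{close} and~\eqref{Hphi}. Hence
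\begin{align*}
H(\phi)-H(\phi')&=-H(\phi)\,\nabla^2(\phi-\phi')\,H(\phi')\\
&=-H_*\,\nabla^2(\phi-\phi')\,H_*+O(\eps^3)\|\phi-\phi'\|_\calx.
\end{align*}
By Lemma~\ref{inverse}, $F$ has Lipschitz constant $O(\eps)$, and
$F(0)=\Lambda(H_0-H_*)=O(\eps^4)$. So for $\eps$ small in terms of $n$, the map
$F$ is a contraction of the ball into itself. Its fixed point satisfies
$\Lambda H(\phi)=0$, and gives an extremal metric by Lemmas~\ref{stokes}
and~\ref{metric}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main} (2)}]
For any $A$, the numbers $r_j=t^j$ satisfy~\eqref{range} when $t>0$ is small,
so $\cale(M)$ is nonempty. It is a cone because positive multiples of an
extremal metric are extremal. It is open by the theorem of LeBrun and
Simanca~\cite{LS93} that the extremal classes of a compact K\"ahler manifold
form an open subset of its K\"ahler cone.
\end{proof}

\begin{example}
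For $n=3$, put $(a,b,c)=(A^1_2,A^1_3,A^2_3)$. Then
$(B^1_2,B^1_3,B^2_3)=(a/2,\,(2b-ac)/4,\,c/2)$. So there is an absolute constant
$N$ such that, on every stage $3$ Bott manifold, the class of
$\sum r_j(D_{u_j}+D_{v_j})$ is extremal whenever $r_1\geq r_2\geq r_3>0$ and
\[
r_1\geq Na^2r_2,\qquad r_2\geq Nc^2r_3,\qquad r_1\geq N(2b-ac)^2r_3.
\]
\end{example}

\end{document}
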